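\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\sg}{\sigma}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}\enspace}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\enspace}

\title{\large\bf POSITIVE KNOTS AND BRAIDS WITHOUT POSITIVE MINIMAL\\[2mm]
REPRESENTATIONS: A PROOF WITHOUT KNOT TABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a proof by hand of Stoimenow's theorem that a positive knot need not
have a positive or homogeneous diagram of minimal crossing number, and that a
positive braid knot need not have a positive or homogeneous braid
representation of minimal strand number. The isotopies are short calculations
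with braid words, and the obstructions are a few coefficients of the Jones
polynomial. For braids, the same argument gives infinitely many examples on
four strands.
\end{abstract}

\tableofcontents

\section{Introduction}

A reduced alternating diagram has the least possible number of crossings, and
a reduced alternating braid has the least possible number of strands
\cite{Mu}. Positive braids share the second property if they contain a full
twist \cite{FW}, but not in general. One may still hope that a positive knot
has \emph{some} positive minimal diagram, and a positive braid knot
\emph{some} positive minimal braid. Cromwell \cite{Cr} asked the question on
diagrams for the larger class of homogeneous knots. Stoimenow showed that all
these hopes fail.

\begin{theorem}[{\cite[Theorem 1]{St1}}]\label{main}\mbox{}
\begin{enumerate}
\item[1)] There is a positive (hence homogeneous) knot none of whose diagrams
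of minimal crossing number is positive or homogeneous.
\item[2)] There is a closure of a positive (hence homogeneous) braid which is
a knot, and none of whose braid representations of minimal strand number is
positive or homogeneous.
\end{enumerate}
\end{theorem}

The proof in \cite{St1} is computational. Part 1) uses that the knot
$11_{550}$ has only one diagram with 11 crossings. Part 2) uses two knots,
$16_{472381}$ and $16_{1223549}$, whose crossing numbers come from the
tabulation of all knots up to 16 crossings, and whose 4-braids were found by a
search. Stoimenow later obtained infinitely many examples for 1) from the
second and third coefficients of the Jones polynomial \cite{St2}. He also
proved that no example for 2) has braid index 3 \cite{St3}. We know of no
earlier proof of 2) that avoids a computer.

Our aim is to remove the tables, the searches and the recognition of knots
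from the proof. In \S\ref{S2} we prove 1). The idea of using the second and
third coefficients comes from \cite{St2}. We choose a knot for which they
leave only one pattern of Seifert circles, and this pattern never gives a
knot. In \S\ref{S3} we prove 2). One exchange move \cite{BM} takes a positive
5-braid to a 4-braid, and the two ends of the Jones polynomial then exclude
all positive 4-braids. We found these examples by rewriting the 4-braid of
$16_{472381}$ given in \cite{St1} and enlarging its exponents. This makes the
calculation easier and gives an infinite family.

Besides standard facts on braids we quote three general results. They are
Lemma \ref{hom}, Lemma \ref{coef}, and Jones's formulas \eqref{J3} and
\eqref{J4}.

\subsection{Definitions and notation}

We write $\sg_i$ for the Artin generators, and $\beta\sim\beta'$ if two braids
have the same closure. Words are usually read cyclically. A \emph{syllable} is
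a maximal power $\sg_i^k$ in a word. If the first or last generator occurs
exactly once, it can be deleted together with its strand (destabilization).
We often use the identities
\[
\sg_i\sg_j\sg_i^k=\sg_j^k\sg_i\sg_j\qquad(|i-j|=1).
\]
The Jones polynomial is denoted by $V$, with $V=t+t^3-t^4$ for the positive
trefoil. For a Laurent polynomial $F$ we write $F_j$ for the coefficient of
$t^j$, and $\deg F$ for the maximal degree. The symbol $\delta_{i,j}$ is
Kronecker's.

A diagram is \emph{homogeneous} if all crossings in each block of its Seifert
graph have the same sign. A braid word is homogeneous if no generator occurs
with both signs; its closure is then a homogeneous diagram.

\begin{lemma}[{Cromwell \cite[Theorem 4 and Corollary 4.1]{Cr}}]\label{hom}
In a homogeneous diagram of a positive knot, every negative crossing is
nugatory.
\end{lemma}

Switching a nugatory crossing does not change the knot. So, as in \cite{St1},
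it suffices to prove Theorem \ref{main} for positive diagrams and braids.

\section{Diagrams of minimal crossing number}\label{S2}

\subsection{Two diagrams of one knot}

We use the band generators
$a_{ij}=(\sg_i\cdots\sg_{j-2})\,\sg_{j-1}\,(\sg_i\cdots\sg_{j-2})^{-1}$ for
$i<j$ \cite{Ru,BKL}. They satisfy $a_{ik}a_{ij}=a_{ij}a_{jk}$ for $i<j<k$. Two
of them satisfy the braid relation if they have exactly one common index, and
they commute if their index intervals are disjoint.

\begin{example}\label{ex1}
Number seven strands by $-1,0,\dots,5$, and put
\[
x=a_{12},\quad y=a_{02},\quad z=a_{-1,2},\qquad
X=a_{23},\quad Y=a_{24},\quad Z=a_{25}.
\]
Let $K_0$ be the closure of
\[
w=X\cdot zZYz\cdot xY\cdot yZXy\cdot x .
\]
It bounds Rudolph's braided surface. This consists of seven parallel round
discs and one positively half-twisted band for each letter, running outside
the rims of the discs it passes. Every band has one end on disc 2. Shrink each
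of the other six discs to a neighbourhood of the chord joining its two bands.
The chords of $x,y,z$ are disjoint in projection, so these three discs can be
moved to a common level next to disc 2. The same holds for $X,Y,Z$ on the
other side. Each band is now an ordinary positive crossing, as in a closed
3-braid.

So $K_0$ has a positive diagram $D_0$ with 12 crossings. It has a central
Seifert circle with three circles inside it and three outside, and $w$ lists
the crossings along the central circle.
\end{example}

\begin{proposition}\label{p11}
Let $u=\sg_1\sg_3$ and $v=\sg_2$. Then $K_0$ is the closure of the 4-braid
$uv^2uv^2uv^{-1}$. In particular it is a knot, and it has a diagram with 11
crossings.
\end{proposition}

\begin{proof}
We have $zZYz=zYz\,a_{45}=YzY\,a_{45}$. Now $z$ occurs only once, and a
destabilization deletes it. In the same way $yZXy$ is replaced by $X^2a_{35}$.
Hence
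\[
w\sim\sg_1\sg_2Y^2\sg_1\cdot\sg_4\,Y\sg_2^2\,a_{35}\in B_5 .
\]
As $Y\sg_2=\sg_2\sg_3$, the part after the dot equals
$\sg_2\,(\sg_4\sg_3\sg_2)\,a_{35}=\sg_2\,Y\,(\sg_4\sg_3\sg_2)$. We delete
$\sg_4$, substitute $Y=\sg_2\sg_3\sg_2^{-1}=\sg_3^{-1}\sg_2\sg_3$, and obtain
\begin{align*}
w&\sim\sg_1\sg_2^2\sg_3^2\,(\sg_2^{-1}\sg_1\sg_2)\,\sg_3^{-1}\sg_2\sg_3^2\sg_2
 =\sg_1\sg_2^2\sg_1\sg_3^2\cdot vu^{-1}v\cdot\sg_3^2\sg_2\\
 &\sim\sg_3^2\,(\sg_2\sg_1\sg_2^2)\,\sg_1\sg_3^2\cdot vu^{-1}v
 =u^2vu^2vu^{-1}v .
\end{align*}
The half twist $\Delta=uvuv=vuvu$ commutes with $u$ and $v$. Therefore
\[
w\sim(uvu)^3u^{-3}=\Delta^3v^{-3}u^{-3}\sim\Delta^3u^{-3}v^{-3}
=(vuv)^3v^{-3}\sim uv^2uv^2uv^{-1}.
\]
The last braid has the permutation of $\sg_1\sg_3\sg_2$, which is a 4-cycle.
\end{proof}

Presumably $K_0$ is Stoimenow's knot $11_{550}$, but we do not need this.

\subsection{The crossing number of its positive diagrams}

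A \emph{bundle} is the set of all crossings joining two given adjacent Seifert
circles. Two bundles $e,f$ are \emph{linked} if they meet a common Seifert
circle, and some of their crossings lie on it in the cyclic order $e,f,e,f$.
The following is the positive case of a formula found independently by
Dasbach--Lin \cite[Theorem 4.1]{DL} and Stoimenow \cite{St2}.

\begin{lemma}\label{coef}
Let a positive knot diagram without nugatory crossings have $c$ crossings, $s$
Seifert circles, $r$ bundles and $\theta$ linked pairs of bundles. Then
\[
V=t^{(c-s+1)/2}\bigl(1+(s-1-r)\,t+v_2t^2+\cdots\bigr),
\]
and if $r=s-1$, then $v_2=r-\theta$.
\end{lemma}

\begin{proposition}\label{p12}
Every positive diagram of $K_0$ has at least 12 crossings.
\end{proposition}

\begin{proof}
In $D_0$ we have $s=7$ and $r=6$. The linked pairs are $xX$, $xY$, $xZ$, $yX$,
$yZ$, $zY$ and $zZ$. Thus $V(K_0)=t^3(1-t^2+\cdots)$.

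Let $D$ be a positive diagram of $K_0$ with $c\le11$ crossings. We may assume
that none is nugatory. By Lemma \ref{coef},
\[
r=s-1=c-6\le5\qquad\text{and}\qquad\theta=r+1 .
\]
So the bundles form a tree on the Seifert circles, and each has at least two
crossings.

Colour the complementary regions of the Seifert circles alternately black and
white. By planarity, linked bundles lie on opposite sides of their common
circle, and so in regions of different colours. Hence $r+1=\theta\le r^2/4$.
This forces $r=5$ and $c=11$. It also forces the bundles to be
$e_1,e_2,f_1,f_2,f_3$, with the pairs $e_if_j$ linked and no others. As they
are edges of a tree, all five meet one circle $C$. One of them has three
crossings. The other four have two, and we regard these as chords of $C$.

The \emph{strip} of two disjoint chords is the pair of arcs of $C$ between
them. We claim that two of the $f_j$ are chords whose strip contains no
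crossing of $e_1$ or $e_2$. If $e_1$ and $e_2$ are both chords, any two chords
among the $f_j$ will do, since each $e_i$ crosses both. Otherwise all three
$f_j$ are chords. They cross a common chord $e_i$, so they are parallel, say
in the order $f_1,f_2,f_3$. Each $e_i$ has one crossing beyond $f_1$ and one
beyond $f_3$. Only one crossing is left for the two strips, which proves the
claim.

Call the two chords $f$ and $f'$. The third $f_j$ is linked with neither, so
it has all or none of its crossings on their strip. Take the two arcs of the
strip, and the arc of each of the circles of $f$ and $f'$ that continues them
through the crossings. Add the circle of the third $f_j$ if it is attached to
the strip. These arcs close up to a proper sublink of $D$, a contradiction.
\end{proof}

Propositions \ref{p11} and \ref{p12} prove part 1) of Theorem \ref{main}.

\section{Braids of minimal strand number}\label{S3}

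\subsection{A family of examples}

\begin{example}
For odd $n\ge3$ put
\[
R=\sg_1^{n-1}\sg_2^n\sg_1^{n+1},\qquad A=\sg_2\sg_1^n\sg_2,\qquad
B=\sg_2^2\sg_1R\,\sg_2^{-1},
\]
and let $K_n$ be the closure of the 4-braid
\[
Q_n=\sg_3^nA\,\sg_3^2B
=\sg_3^n\,\sg_2\,\sg_1^n\,\sg_2\,\sg_3^2\,\sg_2^2\,\sg_1^n\,\sg_2^n\,
\sg_1^{n+1}\,\sg_2^{-1}.
\]
The permutation of $Q_n$ is that of $\sg_3\sg_1\sg_2$, so $K_n$ is a knot. From
now on $c=5n+6$ denotes the exponent sum of $Q_n$. It is odd.
\end{example}

\begin{proposition}\label{p5}
The knot $K_n$ is the closure of the positive 5-braid
\[
P_n=\sg_3^2\sg_2\cdot\sg_4\sg_3^n\sg_4\cdot\sg_1\sg_2^n\sg_3R .
\]
\end{proposition}

\begin{proof}
Put $L=\sg_2\sg_3^2\sg_2$ and $M=\sg_4\sg_3^n\sg_4$, so that
$P_n=\sg_2^{-1}LM\sg_1\sg_2^n\sg_3R$. Only $M$ involves the fifth strand, and
closing this strand turns $M$ into a tangle on strands 3 and 4. In $L$, strand
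2 makes one loop around these two strands. The loop slides over the tangle, so
we may replace $LM$ by $ML$. (This is the exchange move.) Now
\[
L\,\sg_1\sg_2^n\sg_3=\sg_2\sg_3^2\cdot\sg_1^n\sg_2\sg_1\cdot\sg_3
=\sg_2\sg_1^n\cdot\sg_3^2\sg_2\sg_3\cdot\sg_1=A\,\sg_3\,\sg_2^2\sg_1 .
\]
Since $\sg_4$ commutes with $A$ and $B$, we obtain
\[
P_n\sim MA\,\sg_3B\sim\sg_3^nA\,\sg_4\sg_3\sg_4\,B
=\sg_3^nA\,\sg_3\sg_4\sg_3\,B\sim Q_n .\qedhere
\]
\end{proof}

\subsection{Burau traces and the Jones polynomial}

Put $[k]=\bigl(1-(-t)^k\bigr)/(1+t)$. Thus $[k]=1-t+\dots+(-t)^{k-1}$ for
$k>0$, and $[-1]=t^{-1}$. The reduced Burau representation of $B_4$ acts on
row vectors with basis $e_1,e_2,e_3$. The syllable $\sg_i^k$ fixes $e_j$ for
$j\ne i$, and
\[
e_i\longmapsto[k]\,e_{i-1}+(-t)^k e_i+t[k]\,e_{i+1}\qquad(e_0=e_4=0).
\]
For $B_3$ one also puts $e_3=0$. Let $\tau(\gamma)$ be the trace of
$\gamma\in B_3$. If $\gamma$ has exponent sum $e$, then
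\begin{equation}\label{pal}
\tau(t)=(-t)^e\,\tau(t^{-1}).
\end{equation}
This is the symmetry of the Alexander polynomial of the closure.

For $\beta\in B_4$ let $T$ be its trace. Let $\chi=\tau(\bar\beta)$, where
$\bar\beta\in B_3$ arises by replacing $\sg_3$ by $\sg_1$, and put
\[
W=(1+t+t^2)\,T+t\,\chi .
\]
For a knot which is the closure of a braid of exponent sum $e$, Jones's
formulas \cite[\S11]{J} read
\begin{align}
V&=t^{(e-2)/2}\,(1+t^2+t\,\tau)&&\text{on 3 strands,}\label{J3}\\
(1+t)\,V&=t^{(e-3)/2}\,(1+t+t^2+t^3+t^4+t\,W)&&\text{on 4 strands.}\label{J4}
\end{align}

We expand traces as sums over closed walks (compare \cite{LTW}). A walk runs
once through the cyclic word, and at each time it is in one of the columns
$1,2,3$. If it is not in column $i$, it \emph{misses} the syllable $\sg_i^k$,
with weight 1. Otherwise it either \emph{stays}, with weight $(-t)^k$, or
\emph{moves} to an adjacent column, with weight $t^{1/2}[k]$. We have shared
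the factor $t$ between left and right moves, of which a closed walk has
equally many.

\begin{lemma}\label{l3}\mbox{}
\begin{enumerate}
\item[a)] A cyclic positive 3-braid word with $2\mu>0$ syllables has
$\tau=O(t^\mu)$. Suppose that no two adjacent syllables both have exponent 1.
Then $\tau_\mu=1$ if all exponents are at least 2, and $\tau_\mu=0$ otherwise.
\item[b)] For $k\ge2$, $b\ge1$ and $l\ge3$ we have
$\tau(\sg_1\sg_2^k\sg_1^b\sg_2^l)=(\delta_{k,2}+\delta_{b,1}-1)\,t^3+O(t^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk is determined by the set $S$ of syllables at which it stays, and this
can be any set of pairwise non-adjacent syllables. The walk misses their
successors and moves at all other syllables. Its lowest term is
$t^\mu\prod_S(-1)^kt^{k-1}$, where $k$ runs over the exponents in $S$. So
$\tau_\mu=\sum(-1)^{|S|}$, summed over the sets $S$ in which all exponents are
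1. This gives a).

In b) number the syllables from 1 to 4. The sets $\emptyset$ and $\{1\}$
together contribute $t^2[b][l]([k]-1)$. The sets $\{3\}$ and $\{1,3\}$
contribute $(-t)^bt\,([k]-1)$, and $\{2\}$ contributes $(-t)^kt\,[l]$. The
remaining two sets contribute $O(t^4)$.
\end{proof}

\begin{proposition}\label{pW}
For $Q_n$ the lowest and highest terms of $W$ are
\begin{equation}\label{W}
W=t^2+2t^3+\dots-t^{c-2}.
\end{equation}
\end{proposition}

\begin{proof}
We work modulo $t^3$. Applying $\sg_2^2\sg_1^n$, $\sg_2^n$ and $\sg_1^{n+1}$
in turn gives
\begin{align*}
e_1&\mapsto(0,\ t-t^2,\ 0)\mapsto(t-2t^2,\ 0,\ t^2)
\mapsto(0,\ t^2-3t^3,\ t^2),\\
e_2&\mapsto(0,\ t-t^2,\ t-t^2)\mapsto(t-2t^2,\ 0,\ t)
\mapsto(0,\ t^2-3t^3,\ t).
\end{align*}
In the last two steps the middle entries are correct modulo $t^4$, so we can
apply $\sg_2^{-1}$ and get the first two rows of $B$. Those of $A$ are
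immediate. Modulo $t^3$ we find
\[
\sg_3^nA\equiv\begin{pmatrix}t-t^2&-t^2&t^2\\-t^2&0&t\\-t^2&0&t-t^2\end{pmatrix},
\qquad
\sg_3^2B\equiv\begin{pmatrix}t-3t^2&-t+3t^2&2t^2\\t-3t^2&-t+3t^2&t+t^2\\
t-4t^2&-t+4t^2&t+t^2\end{pmatrix}.
\]
All entries are $O(t)$. Hence, modulo $t^4$,
\[
T\equiv(t^2-4t^3)+(-t^2+5t^3)+t^2=t^2+t^3 .
\]
The upper left $2\times2$ blocks are the matrices of $A$ and $B$ in $B_3$.
There the only non-zero entry of $\sg_1^nA$ modulo $t^3$ is $-t^2$, in
position $(2,1)$. The first row of $\sg_1^2B$ is $O(t^2)$ and the second is
$O(t)$. So $\chi=O(t^4)$, and $\deg\chi\le c-4$ by \eqref{pal}.

It remains to show that $T$ has highest term $-t^{c-4}$. Exactly one walk
moves at all ten syllables of $Q_n$. The nine positive syllables have exponent
sum $c+1$, so its weight has highest term
$(-1)^{c+1-9}\,t^{c+1-9/2}\cdot t^{-1/2}=-t^{c-4}$.

Every other walk misses some syllable, because a stay is followed by a miss.
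Consider a maximal run of missed syllables, and compare degrees with the first
walk. A stay just before the run gains at most $\frac12$, and missing
$\sg_2^{-1}$ gains $\frac12$. Missing a syllable of exponent $k>0$ loses
$k-\frac12$. The run contains a syllable with $k\ge2$: each of the three
syllables $\sg_2^{\pm1}$ lies between a power of $\sg_1$ and a power of
$\sg_3$, and cannot be missed alone. So every run lowers the degree.
\end{proof}

\subsection{Excluding positive 4-braids}

\begin{proposition}\label{p4}
No knot with the Jones polynomial of $K_n$ is the closure of a positive braid
on at most 4 strands.
\end{proposition}

\begin{proof}
For a positive braid, $\tau$ and $W$ have no negative powers of $t$. So by
\eqref{J3} and \eqref{J4} the minimal degree of $V$ determines its exponent
sum.

\step{Three strands}
By stabilization this includes fewer strands. The exponent sum is $c-1$, which
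is even. Comparing \eqref{J3} with \eqref{J4} gives $W=(1+t)\tau-t^3$. Hence
$\tau=t^2+O(t^3)$, and by \eqref{pal} its highest term is $+t^{c-3}$. Then $W$
has highest term $+t^{c-2}$, against \eqref{W}.

\step{A normal form on four strands}
Suppose that some positive 4-braid word closes to such a knot. It has length
$c$ and satisfies \eqref{W}. By the previous step, neither $\sg_1$ nor $\sg_3$
occurs only once in any such word. Choose one with the fewest letters $\sg_2$,
and write it cyclically as
\[
\beta=\prod_{i=1}^m\bigl(\sg_1^{a_i}\sg_3^{b_i}\bigr)\,\sg_2^{k_i},
\qquad k_i\ge1,\quad a_i+b_i\ge1,\qquad k=\sum k_i .
\]
We call $\sg_1^{a_i}\sg_3^{b_i}$ the $i$-th \emph{block}. In fact
$a_i+b_i\ge2$, since otherwise a relation $\sg_2\sg_j\sg_2=\sg_j\sg_2\sg_j$
would reduce $k$. Lemma \ref{l3}\,a) therefore applies to $\bar\beta$:
\begin{equation}\label{chi}
\chi=O(t^m),\qquad
\chi_m=\begin{cases}1&\text{if all }k_i\ge2,\\0&\text{otherwise.}\end{cases}
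\end{equation}

\step{The lowest terms}
Let $\beta'$ and $\beta''$ be the 3-braid words obtained by deleting all
$\sg_3$ and all $\sg_1$, respectively. Their traces $\tau'$ and $\tau''$ count
the walks that avoid column 3 and column 1, respectively. So
\begin{equation}\label{split}
T=\tau'+\tau''-(-t)^k+T^*,
\end{equation}
where $T^*$ counts the walks that visit all three columns. These make at least
four moves, so $T^*=Nt^2+O(t^3)$. Here $N$ is the number of walks with four
moves and no stay. Equivalently, $N$ counts the pairs of distinct blocks
$(p,q)$ such that $p$ contains $\sg_3$, $q$ contains $\sg_1$, no block
strictly between $p$ and $q$ contains $\sg_1$, and no block strictly between
$q$ and $p$ contains $\sg_3$.

As $T_0=\chi_0=0$, we have $T_1=W_1=0$. If $\sg_1$ or $\sg_3$ occurred in just
one block, then \eqref{split} and Lemma \ref{l3}\,a) would give $T_1\ge1$.
(For $k=1$ this comes from the term $-(-t)^k$.) So each of them occurs in at
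least two blocks. In particular $m\ge2$, and $T_2=W_2=1$. This means
\begin{equation}\label{low}
\tau'_2+\tau''_2+N-\delta_{k,2}=1 .
\end{equation}

If $\sg_1$ occurs in three or more blocks, then $\tau'_2=0$. Suppose it occurs
in exactly two. Then
\begin{equation}\label{adj}
\text{no two adjacent syllables of $\beta'$ both have exponent 1.}
\end{equation}
Indeed, otherwise we could commute letters $\sg_3$ away until all letters
$\sg_1$ of $\beta$ lie in a subword $\sg_1\sg_2\sg_1^a$ or its reverse.
Replacing this by $\sg_2^a\sg_1\sg_2$ or its reverse would leave a single
$\sg_1$ (compare \cite[Lemma 7]{Li}). So $\tau'_2=0$ if some exponent of
$\beta'$ is 1, and $\tau'_2=1$ otherwise. The same holds for $\beta''$.

\step{The highest terms}
Call the $m$ blocks and the $m$ syllables $\sg_2^{k_i}$ \emph{stations}, and
let $\ell$ be the largest exponent in a station. A walk meets at most one
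syllable of each station. A move there contributes degree at most
$\ell-\frac12$. A stay contributes at most $\ell$, but then the next station
is missed and contributes $0\le\ell-1$. Summing over the stations,
\begin{equation}\label{deg}
\deg T\le c-m-\sum_i\min(a_i,b_i)\le c-4 .
\end{equation}
The second inequality holds because $\sg_1$ and $\sg_3$ each occur in at least
two blocks.

Call a walk \emph{extremal} if it attains the first bound. This means that
each station is either met in a syllable of exponent $\ell$, or has $\ell=1$
and is missed directly after a stay. We note one cancellation.
\begin{itemize}
\item[(C)] Suppose that $k_i=1$, and that in both blocks $i$ and $i+1$ the
exponent of $\sg_1$ is larger than that of $\sg_3$ (or in both it is smaller).
Then the highest terms of the extremal walks cancel.
\end{itemize}
For such a walk meets both blocks in the same column. It passes from one to
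the other either by two moves or by a stay and a miss, and these two options
have opposite signs.

By \eqref{pal} we have $\chi_{c-j}=-\chi_j$. Hence \eqref{chi} and \eqref{deg}
give $W_{c-1}=-\chi_2$ and $W_{c-2}=T_{c-4}-\chi_3$. Also
$W_3=T_3+T_2+\chi_2$. So \eqref{W} yields
\begin{equation}\label{high}
\chi_2=0,\qquad\chi_3-T_{c-4}=1,\qquad T_3=1 .
\end{equation}

\step{The cases}
Give a block the type $1$ or $3$ if it contains only $\sg_1$ or only $\sg_3$,
and the type $*$ otherwise. If $m\ge4$, then $\chi_3=0$ and so $T_{c-4}\ne0$.
By \eqref{deg} we then have $m=4$, and no block has type $*$. We may permute
$\beta$ cyclically, reverse it, and exchange $\sg_1$ with $\sg_3$. Up to these
symmetries there are six sequences of types:
\[
\begin{array}{c|c|c|c|c|c|c}
\text{types}&{*}{*}{*}&1313&{*}{*}&1133&{*}13&{*}{*}1\\\hline
N&0&0&2&1&1&1
\end{array}
\]

\case{1}
For ${*}{*}{*}$ we have $\tau'_2=\tau''_2=0$, and for $1313$ we have
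$\tau'_2=\tau''_2=1$. Both contradict \eqref{low}.

\case{2}
Consider ${*}{*}$. As $\chi_2=0$, some $k_i=1$. Then $\tau'_2=\tau''_2=0$, and
all $a_i,b_i\ge2$ by \eqref{adj}. Now \eqref{low} gives $k_1=k_2=1$. So
$\chi_3=0$ by Lemma \ref{l3}\,b), with $\sg_1$ and $\sg_2$ exchanged, and
$T_{c-4}=0$ by \eqref{deg}. This contradicts \eqref{high}.

\medskip
In the other three cases $N=1$ and $k\ge3$, so \eqref{low} gives
$\tau'_2=\tau''_2=0$.

\case{3}
For $1133$, the equation $\tau'_2=0$ forces $k_1=1$. Then $T_{c-4}=0$ by (C).
As $\chi_3=0$, this contradicts \eqref{high}.

\case{4}
For ${*}13$, exactly one of $a_1,k_1$ equals 1, and exactly one of $b_1,k_3$
does. Suppose that $a_1\ge2$. Then $k_1=1$, so $\chi_3=0$. Also $T_{c-4}=0$,
by \eqref{deg} if $b_1\ge2$ and by (C) if $b_1=1$. The case $b_1\ge2$ is
symmetric.

If $a_1=b_1=1$, then $k_1,k_3\ge2$, and there are three extremal walks. Two
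move at every station, and pass the first block in column 1 or in column 3.
Their highest coefficient is $(-1)^{c-7}=1$. The third stays at $\sg_2^{k_3}$
and has the opposite sign. So $T_{c-4}=1$.

In all situations $\chi_3-T_{c-4}\le0$, which contradicts \eqref{high}.

\case{5}
For ${*}{*}1$ we have $T_{c-4}=0$ by \eqref{deg}. So $\chi_3=1$, and all
$k_i\ge2$. As $\tau''_2=0$, one of $b_1,b_2$ equals 1. After reversing $\beta$
if necessary,
\[
\beta=(\sg_1^{a_1}\sg_3)\,\sg_2^{k_1}\,(\sg_1^{a_2}\sg_3^{b_2})\,\sg_2^{k_2}\,
\sg_1^{a_3}\,\sg_2^{k_3}.
\]
We estimate $T_3$ from \eqref{split}. Lemma \ref{l3} gives $\tau'_3\le1$ and
$\tau''_3=\delta_{k_1,2}+\delta_{b_2,1}-1$. If $k_1=2$ and $b_2=1$, the
permutation of $\beta$ fixes the fourth strand, which is impossible for a
knot. So $\tau''_3\le0$.

A walk contributing to $T^*$ modulo $t^4$ never stays at a syllable
$\sg_2^{k_i}$. It is therefore in column 1 or 3 at each block. Suppose that
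its column has exponent $e\ge0$ in block $i$. The step to the next block has
weight $t[e][k_i]$ if the column changes, and $(-t)^e+t[e][k_i]$ if it does
not. The latter is $1$ for $e=0$, $O(t^2)$ for $e=1$, and $t+O(t^2)$ for
$e\ge2$. Put $\varepsilon=1-\delta_{a_2,1}$. The non-constant sequences of
columns with non-zero weight, and their weights modulo $t^4$, are
\[
\begin{array}{c|c|c|c}
(3,1,3)&(3,1,1)&(3,3,1)&(1,3,1)\\\hline
\rule{0pt}{1.1em}t^2-(2+\varepsilon)\,t^3&\varepsilon\,t^3&0&t^3
\end{array}
\]
Hence $T^*_3=-1$, and $T_3\le1+0-1=0$. This contradicts \eqref{high}.
\end{proof}

By Proposition \ref{p5}, the knot $K_n$ is the closure of a positive braid.
Its braid index is at most 4, because it is the closure of $Q_n$. By
Proposition \ref{p4} and Lemma \ref{hom}, none of its minimal braid
representations is positive or homogeneous. This proves part 2) of Theorem
\ref{main}. The knots $K_3,K_5,\dots$ are distinct, since $V(K_n)$ has minimal
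degree $(5n+3)/2$.

\end{document}
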